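\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float,algorithm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\PRO}{\mathsf{PRO}}
\newcommand{\Radv}{\mathsf{REG}^{\mathrm{adv}}}
\newcommand{\Rcor}{\mathsf{REG}^{\mathrm{cor}}}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\allowdisplaybreaks

\title{The Exact Order of Regret in Bilateral Trade\\ with Interest and Capital}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a platform that posts prices to $T$ successive seller--buyer pairs, sees only whether they trade, and competes with the gains-from-trade of the best fixed price. Its account starts with capital $B$, earns interest at rate $r$ per round, and must end nonnegative. For $B=0$ and $r=T^{-\theta}$, Ma, Song, and Tong recently found the optimal regret up to polylogarithmic factors.

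We determine it up to absolute constants, for all $T\ge1$, $r\ge0$, and $B\ge0$. With $\tau=\min\{T,1/r\}$, it is $\Theta(T^{5/7}+\min\{\tau^{3/4},\tau B^{-1/3}\})$ for adversarial valuations and $\Theta(T^{5/7}+\min\{T^{3/4},TB^{-1/3},T^{3/7}r^{-2/7}\})$ for correlated i.i.d.\ valuations. In particular, the regret under ordinary global budget balance is $\Theta(T^{3/4})$, with no logarithmic factor. Against an adversary, interest and capital together can be polynomially better than either alone. Under i.i.d.\ valuations, combining them gains at most a constant factor.
\end{abstract}

\section{Introduction}

In \emph{bilateral trade}, an intermediary stands between a seller and a buyer who value an item privately~\cite{MS83}. In the online version~\cite{CCCFL24}, a new pair arrives in each of $T$ rounds. The intermediary offers each side a price and learns only whether both accepted. Its regret is the amount of gains-from-trade that it loses relative to the best fixed price.

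How small the regret can be depends on how the intermediary is financed. If no single trade may lose money, the regret is linear~\cite{CCCFL24,AFF22}. If only the total profit must be nonnegative, it is $\widetilde\Theta(T^{3/4})$~\cite{BCCF24,CJLZ26,LCM25}. An outside subsidy of $T^\beta$, with $\frac34\le\beta\le\frac67$, lowers it to $\widetilde\Theta(T^{1-\beta/3})$~\cite{LCM25}. Most recently, Ma, Song, and Tong~\cite{MST26} let the account earn interest at rate $T^{-\theta}$, with no outside subsidy. They found the optimal exponent as a function of $\theta$, for adversarial and for correlated i.i.d.\ valuations.

All of these upper bounds exceed the lower bounds by polylogarithmic factors. Some of those factors look intrinsic: profit is searched for over logarithmically many price spreads, grids are refined through logarithmically many levels, and a small balance must double logarithmically many times. The two sources of money have also been studied only one at a time. We therefore ask:
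\begin{quote}\itshape
What is the exact order of the optimal regret, as a function of the horizon, the interest rate, and the initial capital?
\end{quote}

\subsection{Our Contribution and Techniques}

We answer this question in both valuation models. Let $r$ be the interest rate, $B$ the initial capital, and $\tau=\min\{T,1/r\}$. Theorems~\ref{thm:adv-upper}--\ref{thm:cor-lower} show that, for all $T\ge1$ and $r,B\ge0$,
\begin{align}
\Radv(T,r,B)&=\Theta\bigl(T^{5/7}+\min\{\tau^{3/4},\ \tau B^{-1/3}\}\bigr),\label{eq:main-adv}\\
\Rcor(T,r,B)&=\Theta\bigl(T^{5/7}+\min\{T^{3/4},\ TB^{-1/3},\ T^{3/7}r^{-2/7}\}\bigr),\label{eq:main-cor}
\end{align}
with absolute constants, which we do not optimize. Our algorithms use one-bit feedback and never overdraw the account. Our lower bounds allow two-bit feedback and require the final balance to be nonnegative only in expectation.

At $B=0$ and $r=T^{-\theta}$, the exponents are those of~\cite[Theorems~1--4]{MST26}, and the improvement is that every logarithmic factor disappears. At $r=0$, we likewise remove the logarithmic factors from the bounds of~\cite{BCCF24,LCM25}.

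When $r$ and $B$ are both positive, we also obtain new exponents. For adversarial valuations the two resources multiply, through the term $1/(rB^{1/3})$. For example, the rate $r=T^{-0.97}$ alone gives regret of order $T^{0.7275}$, and the capital $B=T^{0.77}$ alone gives order $T^{0.743\ldots}$. Together they reach the floor $T^{5/7}=T^{0.714\ldots}$. For i.i.d.\ valuations, by contrast, \eqref{eq:main-cor} shows that only the better of the two resources matters.

\paragraph{Learning algorithm for adversarial valuations.}
We have no separate phase for collecting profit. Instead, we keep learners on finer and finer grids, each financed by occasional saving rounds at the next finer level. The algorithm can stay at a fine level only while saving rarely succeeds, which means that little surplus is available. The regrets of the levels therefore form a geometric series. Each learner runs mirror descent with Tsallis entropy on a growing tree of price intervals. A new interval enters with a weight that depends on its depth, so following the best price down the tree also costs only a geometric series.

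\paragraph{Learning algorithm for correlated i.i.d.\ valuations.}
The bisection of~\cite{MST26} estimates every level of its tree to the final accuracy. We maintain a \emph{plan} that produces spare cash, together with an upper bound on the benchmark. Each stage descends at most one level and shrinks the gap between the plan's value and this bound by a constant factor. Only the last few stages need high accuracy, and their errors are controlled by second moments, with no union bound.

\paragraph{Hardness of learning.}
For $B=0$ and $r=T^{-\theta}$, the lower bounds in \eqref{eq:main-adv} and \eqref{eq:main-cor} are due to~\cite{MST26}, building on~\cite{BCCF24,CJLZ26}. For $r=0$, they are due to~\cite{BCCF24,CJLZ26,LCM25}. We cover all $(T,r,B)$ with one variant of these constructions and one Lagrangian inequality.

\subsection{Related Work}

\paragraph{Repeated bilateral trade.}
The closest work is~\cite{MST26}. From it we take the model with interest, the use of random saving pairs, and the idea of pairing two intervals so that interest pays for their subsidy. Subsidized grid cells come from~\cite{BCCF24}, and splitting a cell according to its length times its mass comes from~\cite{LCM25}. Our probe is a variant of the one-bit estimators in~\cite{AFF22,BCCF24,LCM25,MST26}, and optimistic surrogates for the gains-from-trade appear in~\cite{Jin26,MST26}. Other recent work changes the feedback~\cite{Jin26}, the benchmark~\cite{LPCM26}, or the objective~\cite{CLM26}. We do not revisit the $\alpha$-regret extension of~\cite{MST26}.

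\paragraph{Bandits.}
Tsallis entropy is the standard way to remove the logarithm from adversarial bandit bounds~\cite{AB09,ZS21}. Expert sets that grow along a tree were studied in~\cite{GCGM13}. Our halving subroutine is the median elimination of~\cite{EMM06}. We prove the versions that we need.

\section{Preliminaries}

\paragraph{Notation.}
We write $y^+=\max\{y,0\}$ and set $1/0=\infty$. All constants hidden in $O$, $\Omega$, and $\Theta$ are absolute.

\paragraph{Learning protocol.}
Round $t$ has hidden valuations $(s_t,b_t)\in[0,1]^2$. The platform posts a seller price $p_t$ and a buyer price $q_t$ in $[0,1]$ and observes $Z_t(p_t,q_t)$, where
\[
Z_t(p,q)=\ind{s_t\le p,\ q\le b_t},\qquad \GFT_t=(b_t-s_t)Z_t,\qquad \PRO_t(p,q)=(q-p)Z_t(p,q).
\]
A pair is an \emph{earning pair} if $p\le q$ and a \emph{subsidy pair} otherwise. With the \emph{surplus} $x_t=(b_t-s_t)^+$, we have $-(p-q)^+\le\GFT_t(p,q)\le x_t$.

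\paragraph{Budget balance with interest.}
The account starts at $\Pi_1=B$ and evolves by $\Pi_{t+1}=(1+r)\Pi_t+\PRO_t(p_t,q_t)$. An algorithm knows $(T,r,B)$, and it is \emph{feasible} if $\Pi_{T+1}\ge0$ almost surely on every instance. The case $B=0$ is the model of~\cite{MST26}, and the case $r=0$ is that of~\cite{LCM25}.

\paragraph{Benchmarks and regret.}
\emph{Adversarial} valuations are an arbitrary sequence fixed in advance, and the benchmark is $\max_z\sum_t\GFT_t(z,z)$. \emph{Correlated i.i.d.} valuations are drawn independently from an unknown law on $[0,1]^2$, and the benchmark is $T\max_z\E[\GFT_t(z,z)]$. The regret is the benchmark minus $\E\sum_t\GFT_t(p_t,q_t)$. We write $\Radv(T,r,B)$ and $\Rcor(T,r,B)$ for the minimax regret of feasible algorithms. Always posting $(0,0)$ has regret at most $T$, so in the upper bounds we assume that $T$ exceeds a large absolute constant.

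\paragraph{Cells, probes, and saving pairs.}
A \emph{cell} is an interval $I=[I^-,I^+]\subseteq[0,1]$ of length $|I|$. To \emph{post} $I$ is to post the subsidy pair $(I^+,I^-)$, and we write $Z_t(I)$ and $\GFT_t(I)$ accordingly. Let
\[
H_t(I)=x_tZ_t(I),\qquad m_t(I)=Z_t(I)-Z_t(I^-,I^-)=\ind{I^-<s_t\le I^+,\ b_t\ge I^-}.
\]
Thus $m_t$ is monotone under inclusion, and it sums to at most $1$ over cells with disjoint interiors. To \emph{probe} $I$ is to post $(\min\{U,I^+\},\max\{U,I^-\})$ with $U$ uniform on $[0,1]$. The \emph{saving pair of spread $\Delta$} is $(U,U+\Delta)$ with $U$ uniform on $[0,1-\Delta]$. Both are earning pairs.

\begin{lemma}\label{lem:cells}
For every round $t$ and cell $I$:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\GFT_t(z,z)\le H_t(I)$ for $z\in I$, and $H_t(I)-|I|m_t(I)\le\GFT_t(I)\le H_t(I)$;
\item $H_t(I)\le\GFT_t(I^-,I^-)+\GFT_t(I^+,I^+)+|I|$;
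\item a probe of $I$ trades with probability $H_t(I)$;
\item the saving pair of spread $\Delta$ trades with probability at least $(x_t-\Delta)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every trade at $z\in I$ has $b_t\ge s_t$ and also occurs at $I$. A trade at $I$ with $b_t<s_t$ has $I^-\le b_t<s_t\le I^+$, so $m_t(I)=1$ and it loses at most $|I|$. This gives (i). If $H_t(I)>0$, then $[s_t,b_t]$ contains an endpoint of $I$ or lies inside $I$, which gives (ii). A probe trades exactly when $Z_t(I)=1$ and $s_t\le U\le b_t$. A saving pair trades exactly when $s_t\le U\le b_t-\Delta$.
\end{proof}

\section{Learning Algorithm for Adversarial Valuations}

\begin{theorem}[Adversarial upper bound]\label{thm:adv-upper}
For all $T\ge1$ and $r,B\ge0$, with $\tau=\min\{T,1/r\}$,
\[
\Radv(T,r,B)=O\bigl(T^{5/7}+\min\{\tau^{3/4},\ \tau B^{-1/3}\}\bigr).
\]
The bound is attained by an algorithm whose account is never negative.
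\end{theorem}

\paragraph{Overview.}
Algorithm~\ref{alg:grow} learns on $K$ cells and their descendants, and needs a subsidy of at most $1/K$ per round. Algorithm~\ref{alg:cascade} finances copies of it. Throughout this section we fix the valuation sequence and a price $z$, and measure regret against $z$.

\begin{algorithm}[H]
\caption{\textsc{Grow}$(K,\gamma,\beta)$, for an integer $K\ge1$, $\gamma\in(0,1]$, and $\beta\in(0,\infty]$}\label{alg:grow}
Set $\eta=\gamma^2/(9\sqrt K)$. Let $\cC$ be the $K$ cells of the uniform grid, each with depth $0$, weight $P(I)=1/K$, and counter $0$. In each round, start with $\widehat H=\widehat m=0$ and do the following.
\begin{enumerate}[nosep,leftmargin=*]
\item With probability $1-\gamma$, post a cell drawn from $P$. Otherwise draw $I$ from $Q=\frac12(P+1/|\cC|)$ and perform one of three experiments, chosen uniformly, with $Z$ the observed bit:
\begin{itemize}[nosep]
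\item probe $I$ and set $\widehat H(I)=3Z/(\gamma Q(I))$;
\item post $I$ and set $\widehat m(I)=3Z/(\gamma Q(I))$;
\item post $(I^-,I^-)$ and set $\widehat m(I)=-3Z/(\gamma Q(I))$.
\end{itemize}
\item For each $I\in\cC$, add $\widehat m(I)$ to its counter, let $\widehat f(I)=\widehat H(I)-|I|\widehat m(I)$, and define $\widetilde P(I)^{-1/2}=P(I)^{-1/2}-\eta\widehat f(I)$.
\item \emph{Split} each unsplit cell of depth $j$ whose counter is at least $2^j\beta$: keep it in $\cC$, and add its four quarters with depth $j+1$, weight $\widetilde P=2^{j+1}/K$, and counter $0$. Refuse the split if it would give more than $K2^{-j-1}$ cells of depth $j+1$.
\item Define $P(I)^{-1/2}=\widetilde P(I)^{-1/2}+\nu>0$, with $\nu$ chosen so that $\sum_IP(I)=1$.
\end{enumerate}
\end{algorithm}

Fix a nested chain of potential cells containing $z$, one at each depth. Let $J_t$ be its deepest member present in $\cC$ at the start of round $t$.

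\begin{lemma}\label{lem:grow}
Suppose that \textsc{Grow} is called in a set $\cT$ of rounds, where the event $t\in\cT$ is decided before its random draws in round $t$. Its regret on $\cT$ is at most
\[
\frac{63K}{\gamma^2}+\E\sum_{t\in\cT}\Bigl(3\gamma x_t+\frac{5\gamma}K+|J_t|m_t(J_t)\Bigr).
\]
\end{lemma}

\begin{proof}
There are at most $K2^{-j}$ cells of depth $j$, so $|\cC|\le2K$ and $Q(I)\ge\sqrt{P(I)/(2K)}$. Hence $y_I=\eta\sqrt{P(I)}\,\widehat f(I)$ satisfies $|y_I|\le3\eta\sqrt{2K}/\gamma<\frac12$, and step~2 is well defined. We track the nonnegative potential
\[
\Phi=P(J)^{-1/2}+\sum_{I\in\cC}\sqrt{P(I)},
\]
where $J$ is the current chain cell, and $\widetilde P$ replaces $P$ between steps 2 and 4.

In step~2, $\sqrt{\widetilde P(I)}=\sqrt{P(I)}/(1-y_I)\le\sqrt{P(I)}(1+y_I+2y_I^2)$. So $\Phi$ increases by at most
\[
-\eta\widehat f(J_t)+\eta\langle P,\widehat f\rangle+2\eta^2\sum_IP(I)^{3/2}\widehat f(I)^2.
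\]
In step~4, $\sqrt{\widetilde P(I)}=\sqrt{P(I)}/(1-\nu\sqrt{P(I)})\ge\sqrt{P(I)}+\nu P(I)$. So $\Phi$ increases by at most $\nu-\nu\sum_IP(I)=0$. Over the whole run, creating the cells of depth $j$ adds at most $\sqrt{K2^{-j}}$ to the sum in $\Phi$. The single move of $J$ to depth $j$ adds at most the same amount. Counting the initial value of $\Phi$ as $j=0$, these terms total at most $7\sqrt K$. Therefore
\begin{equation}\label{eq:omd}
\sum_{t\in\cT}\bigl(\widehat f_t(J_t)-\langle P_t,\widehat f_t\rangle\bigr)\le\frac{7\sqrt K}\eta+2\eta\sum_{t\in\cT}\sum_IP_t(I)^{3/2}\widehat f_t(I)^2.
\end{equation}

Given the past, Lemma~\ref{lem:cells}(iii) shows that $\widehat f_t(I)$ has mean $f_t(I)=H_t(I)-|I|m_t(I)$ and second moment at most $3(x_t+2/K)/(\gamma Q_t(I))$. Since $Q_t\ge P_t/2$ and $\sum_I\sqrt{P_t(I)}\le\sqrt{2K}$, round $t$ contributes at most $2\gamma(x_t+2/K)$ in expectation to the right side of \eqref{eq:omd}. Finally, Lemma~\ref{lem:cells}(i) gives $\GFT_t(z,z)\le f_t(J_t)+|J_t|m_t(J_t)$. It also shows that the posted pair gains at least $\langle P_t,f_t\rangle-\gamma(x_t+1/K)$ in expectation. Adding these bounds proves the lemma.
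\end{proof}

For $n^{1/7}\le K\le5n^{1/4}$, write $\textsc{Block}(n,K)$ for $\textsc{Grow}(K,(K/n)^{1/3},16n^{6/7})$ run on at most $n$ consecutive rounds.

\begin{corollary}\label{cor:block}
For sufficiently large $n$, the regret of $\textsc{Block}(n,K)$ is $O(K^{1/3}n^{2/3})$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:grow}, it suffices to show that $\E\sum_t|J_t|m_t(J_t)=O(n^{5/7})$, as $n^{5/7}\le K^{1/3}n^{2/3}$. We use Freedman's inequality~\cite{Fre75}: a martingale started at $0$, with increments at most $a$ in absolute value and total conditional variance at most $v$, ever reaches absolute value $y$ with probability at most $2\exp(-y^2/(2v+2ay/3))$.

The \emph{true count} of a cell is the sum of $m_t(I)$ since its creation. Its counter minus its true count is a martingale. Since $Q\ge1/(4K)$ and $K/\gamma=O(\sqrt n)$, we may take $a=O(\sqrt n)$ and $v=O(n^{3/2})$. At most $2K^3$ cells can ever be created. So with probability $1-2K^3\exp(-\Omega(n^{3/14}))\ge1-1/n$, every counter always stays within $\beta/2$ of its true count. The complementary event contributes at most $1$.

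On the good event, at most $2n/(2^j\beta)$ cells of depth $j$ ever reach their threshold, because their true counts sum to at most $n$. They have at most $n^{1/7}2^{-j-1}\le K2^{-j-1}$ quarters, so no split is refused. Hence the rounds in which $J_t$ has depth $j$ satisfy $\sum m_t(J_t)\le2^j\beta+\beta/2+1\le2^{j+1}\beta$. Thus
\[
\sum_t|J_t|m_t(J_t)\le\sum_{j\ge0}\frac{2^{j+1}\beta}{4^jK}=\frac{4\beta}K\le64n^{5/7}.\qedhere
\]
\end{proof}

\paragraph{Financing the learners.}
Let $D=\min\{T,\lceil\max\{1/r,T^{20/21}\}\rceil\}$. Either $D=T$, or money at least doubles in $D$ rounds. Let $k^\star$ be the least integer with $8^{k^\star}\ge D^{1/4}$. For $0\le k\le k^\star$, set
\[
\Delta_k=16^{-k},\qquad K_k=\lceil32^kD^{1/4}\rceil,\qquad\gamma_k=\min\{1,8^kD^{-1/4}\}.
\]
Each level $k<k^\star$ has a \emph{wallet} $W_k$ and its own copy of $\textsc{Grow}(K_k,\gamma_k,\infty)$, which is paused between calls. Level $k^\star$ has $\gamma_{k^\star}=1$ and only saves.

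\begin{algorithm}[H]
\caption{\textsc{Cascade}}\label{alg:cascade}
Start with empty wallets and a \emph{reserve} $R=B$. Stop when the horizon is reached.

\emph{Phase 1.} While $R<D^{3/4}$, play a round as follows.
\begin{enumerate}[nosep,leftmargin=*]
\item Its \emph{level} is the least $k<k^\star$ with $W_k\ge2/K_k$, or $k=k^\star$ if there is none.
\item If $k\ge1$, then with probability $\gamma_k$ post the saving pair of spread $\Delta_k$ and deposit its profit in $W_{k-1}$. In all other cases, call the learner of level $k$.
\item Multiply $R$ by $1+r$. If $k<k^\star$, withdraw $2/K_k$ from $W_k$. Add half of it to $R$, and use the other half for the subsidy of this round.
\end{enumerate}
\emph{Phase 2.} Set $A=\max\{B,D^{3/4}\}$ and $n=2D$. While $A<T^{6/7}$, run a fresh copy of $\textsc{Block}(n,\lceil\max\{2n/A,n^{1/7}\}\rceil)$ for $n$ rounds and then double $A$. On all remaining rounds, run $\textsc{Block}(T,\lceil T^{1/7}\rceil)$.
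\end{algorithm}

\begin{lemma}\label{lem:phase1}
Phase~1 has regret $O(D^{3/4}+T^{5/7})$.
\end{lemma}

\begin{proof}
Let $N_k$ be the number of rounds of level $k$, and let $X_k$ be the expectation of their total surplus. Fix $k<k^\star$. After $D$ rounds of level $k$, the reserve is at least $D/K_k\ge2^{-5k-1}D^{3/4}$. If $D<T$, the phase then ends within $(5k+1)D$ further rounds. Hence, in all cases,
\begin{equation}\label{eq:Nk}
N_k\le(5k+2)D\qquad(k<k^\star).
\end{equation}

Now let $1\le k\le k^\star$. Wallet $k-1$ receives deposits only while it holds less than $2/K_{k-1}$. Its total deposits are therefore at most $2(N_{k-1}+1)/K_{k-1}+\Delta_k$. By Lemma~\ref{lem:cells}(iv), their expectation is at least $\gamma_k\Delta_k(X_k-\Delta_k\E N_k)$. We have $\gamma_k\ge8^{k-1}D^{-1/4}$, so $\gamma_k\Delta_kK_{k-1}\ge16^k/256$. Also $16^{k-1}<D^{1/3}$, so $1/\gamma_k\le D^{1/4}=O(D16^{-k})$. With \eqref{eq:Nk}, this gives
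\[
X_k\le16^{-k}\,\E N_k+O(kD16^{-k}).
\]
Together with $X_0\le\E N_0$, we obtain $X_k=O((k+1)D16^{-k})$ for every $k<k^\star$. Since $16^{-k^\star}\le D^{-1/3}\le T^{-20/63}$, we also obtain $X_{k^\star}\le T^{43/63}+O(D^{2/3}\log D)=O(T^{5/7})$.

A saving round has regret at most $x_t$, so level $k^\star$ costs $O(T^{5/7})$. By Lemma~\ref{lem:grow} and $|J_t|\le1/K_k$, a level $k<k^\star$ costs at most
\[
4\gamma_kX_k+\frac{63K_k}{\gamma_k^2}+\frac{6\,\E N_k}{K_k}=O\bigl((k+1)2^{-k}D^{3/4}\bigr).
\]
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adv-upper}]
In Phase~1 the account is always at least $R+\sum_kW_k\ge0$. So Phase~2 starts with a balance of at least $A$. A block of length $n=2D$ spends at most $A/2$. If it ends before the horizon, the untouched half has grown to at least $2A$. The last block starts with at least $T^{6/7}$ and spends at most that much. Hence the account is never negative.

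Corollary~\ref{cor:block} applies to every block, since $A\ge D^{3/4}$. A block of length $2D$ has regret $O(DA^{-1/3}+D^{5/7})$. As $A$ doubles, the first terms sum to $O(\min\{D^{3/4},DB^{-1/3}\})$. The second term exceeds the first only if $D^{6/7}<A<T^{6/7}$. This happens in at most $1+\log_2(T/D)$ blocks, and $D^{5/7}(1+\log_2(T/D))=O(T^{5/7})$. The last block also costs $O(T^{5/7})$.

Phase~1 is nonempty only if $B<D^{3/4}$, in which case $D^{3/4}\le DB^{-1/3}$. By Lemma~\ref{lem:phase1}, the total regret is thus $O(T^{5/7}+\min\{D^{3/4},DB^{-1/3}\})$. If $\tau\ge T^{20/21}$, then $D\le2\tau$. Otherwise $D^{3/4}=O(T^{5/7})$. The theorem follows in both cases.
\end{proof}

\section{Learning Algorithm for Correlated i.i.d.\ Valuations}

\begin{theorem}[Correlated i.i.d.\ upper bound]\label{thm:cor-upper}
For all $T\ge1$ and $r,B\ge0$,
\[
\Rcor(T,r,B)=O\bigl(T^{5/7}+\min\{T^{3/4},\ TB^{-1/3},\ T^{3/7}r^{-2/7}\}\bigr).
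\]
The bound is attained by an algorithm whose account is never negative.
\end{theorem}

Theorem~\ref{thm:adv-upper} already gives the first two entries of the minimum. For the third we may assume $B=0$ and $T^{-9/8}\le r\le1/T$. Indeed, for smaller $r$ the first entry is smaller than the third. For larger $r$ we run the algorithm on a notional account with rate $1/T$, which never exceeds the true account. Set
\[
\rho=rT\le1,\qquad\kappa=\rho/5,\qquad\eps=(\rho T)^{-2/7}\le T^{-1/4}.
\]
The goal is regret $O(\eps T)$, and we will use
\begin{equation}\label{eq:target}
\eps T=T^{3/7}r^{-2/7}=\frac1{\rho\,\eps^{5/2}},\qquad\eps^{-2}\log T+\sqrt T=O(\eps T).
\end{equation}
Write $G$, $Z$, $H$, $m$, and $\PRO$ for the expectations of $\GFT_t$, $Z_t$, $H_t$, $m_t$, and $\PRO_t$. Let $z^\star$ be a best price, and let $G^\star=G(z^\star,z^\star)$.

\paragraph{Overview.}
The algorithm calibrates, searches for a plan, and executes that plan. Calibration is polynomially cheaper than our target, so it can afford union bounds. The search dominates the cost, and it uses none. We describe calibration and search on an infinite stream of valuations; the actual run stops at round $T$.

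\paragraph{Calibration.}
Let $n_0=\lceil c_0\eps^{-1}\log T\rceil$ for a large absolute constant $c_0$.
\begin{enumerate}[leftmargin=*]
\item Probe each cell of the uniform grid with $\lceil1/\eps\rceil$ cells $n_0$ times. Let $g$ be one quarter of the largest empirical mean. If $g<2\eps$, post $(0,0)$ in all remaining rounds.
\item Let $w_0$ be the largest power of $2$ that is at most $\min\{g^2/400,\sqrt\eps\}$. Post saving pairs of spread $g/2$ until the account covers the largest possible total subsidy of step~3.
\item For each dyadic cell $I$ with $\eps<|I|\le w_0$, post $I$ and $(I^-,I^-)$, each $n_0$ times. Let $\widehat m(I)$ be the difference of the two trade frequencies, and call $I$ \emph{heavy} if $|I|\widehat m(I)>2\eps$. Starting from the dyadic cells of length $w_0$, bisect heavy cells until none remains. Call the resulting partition $\cA_0$.
\end{enumerate}

\begin{lemma}\label{lem:calibration}
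Steps 1 and 3 take $O(\eps^{-2}\log T)$ rounds. There is an event $\mathcal E$ of probability at least $1-2/T$, decided by the end of calibration, on which $g<2\eps$ implies $G^\star\le16\eps$, and $g\ge2\eps$ implies the following.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $g\le G^\star\le8g$, and $H(I)\le17g$ whenever $|I|\le g$.
\item The saving pair of spread $g/2$ trades with probability at least $g/2$.
\item Every cell $I$ contained in a cell of $\cA_0$ has $G(I)\ge H(I)-3\eps$.
\item At most $4/\sqrt\eps$ cells of $\cA_0$ are shorter than $w_0$.
\end{enumerate}
Moreover, if $N_{\mathrm{save}}$ is the length of step~2, then $\E[gN_{\mathrm{save}}\mathbf 1_{\mathcal E}]=O(\eps^{-2}\log T)$.
\end{lemma}

\begin{proof}
Steps 1 and 3 each examine at most $2/\eps$ cells. Let $\mathcal E$ be the event that every empirical mean in step~1 is within $\frac12\max\{H(I),\eps\}$ of $H(I)$, and every $\widehat m(I)$ is within $\sqrt\eps$ of $m(I)$. The Chernoff and Hoeffding bounds give the stated probability.

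The grid cell containing $z^\star$ shows that $G^\star\le\max\{8g,\eps\}$. If $g\ge2\eps$, the cell with the largest empirical mean has $H\ge\frac83g$. Lemma~\ref{lem:cells}(ii) gives $H(I)\le2G^\star+|I|$, so $G^\star\ge g$, and (i) follows. Part (ii) follows from Lemma~\ref{lem:cells}(iv) and $\E x_t\ge G^\star\ge g$.

Since $w_0\le\sqrt\eps$, a heavy cell has $|I|m(I)>\eps$, while a cell of $\cA_0$ has $|I|m(I)\le3\eps$. Monotonicity of $m$ and Lemma~\ref{lem:cells}(i) give (iii). There are at most $w/\eps$ heavy cells of length $w$, hence at most $2/\sqrt\eps$ in total, which gives (iv). Finally, step~2 needs $O(\eps^{-2}\log T)$ trades, and (ii) holds as soon as step~1 is accurate.
\end{proof}

Until the proof of Theorem~\ref{thm:cor-upper}, we condition on a calibration in $\mathcal E$ with $g\ge2\eps$. Note that $g\le\frac14$.

\paragraph{Plans.}
A \emph{plan} $\pi$ is a joint distribution of an \emph{early pair} $a_E$ and a \emph{late pair} $a_L$. Both must satisfy $|p-q|\le g$, and the late pair must satisfy $p\ge q$. Its value, its cash, and its value when it is required to produce cash $y$ are
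\begin{gather*}
V(\pi)=\tfrac12\E[G(a_E)+G(a_L)],\qquad C(\pi)=\E[(1+\kappa)\PRO(a_E)+\PRO(a_L)],\\
V_y(\pi)=V(\pi)-\tfrac{100}g\,(y-C(\pi))^+.
\end{gather*}
The function $V_y(\pi)$ is nonincreasing in $y$ and jointly concave in $(y,\pi)$, where plans are combined by mixing. We identify a cell $I$ as in Lemma~\ref{lem:calibration}(iii) with the plan that posts it both early and late. Then
\begin{equation}\label{eq:single}
C(I)\ge-3|I|,\qquad V(I)\ge H(I)-3\eps.
\end{equation}
The plan $\pi_{\mathrm{save}}$ posts the saving pair of spread $g/2$ early and $(0,0)$ late. It has $V\ge0$ and $C\ge g^2/4$.

To \emph{execute} $\pi$ on $2n$ rounds, draw an independent early pair in each of the first $n$ rounds, and an independent late pair in each of the last $n$. Post the drawn pair $(p,q)$ unless $p-q$ exceeds the current balance. In that case, \emph{replace} it by the saving pair of spread $g/2$.

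\begin{lemma}\label{lem:execute}
If $T/5\le n\le T/2$, executing $\pi$ from a nonnegative balance yields expected gains-from-trade of at least $2nV_0(\pi)-O(\sqrt T)$.
\end{lemma}

\begin{proof}
Number the rounds $1,\dots,2n$, and note that $1/\mathrm e\le(1+r)^{-i}\le1$ for these rounds. Let $a_i$ be the drawn pair, and let $A_t=\sum_{i\le t}(1+r)^{-i}\PRO_i(a_i)$. Write $C^-=(-C(\pi))^+$.

We claim that $\E A_t\ge-nC^-$ for all $t$. Let $P_E$ and $P_L\le0$ be the mean early and late profits. If $P_E<0$, then $\E A_t\ge n(P_E+P_L)\ge nC(\pi)$. Otherwise $\E A_t\ge\min\{0,\E A_{2n}\}$. Round $i$ has $(1+r)^n\ge1+\kappa$ times the weight of round $n+i$, so $\E A_{2n}\ge-nC^-$. This proves the claim. The terms of $A_t$ are independent and at most $g$ in absolute value, so Doob's inequality gives $\E\max_t(-A_t)^+\le nC^-+2g\sqrt T$.

Let $F$ be the number of replacements, and let $S$ be the total profit of the saving pairs that replace drawn pairs. If $F>0$, let $t$ be the last replacement. The balance before round $t$ is less than $g$, and each replaced pair would have had nonpositive profit. Hence
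\[
2g\ge(1+r)^{-t}\Pi_{t+1}\ge A_t+S/\mathrm e.
\]
Replacements are decided before the valuations are drawn, so $\E S\ge(g^2/4)\E F$. Each replacement loses at most $17g$ in expectation, by Lemma~\ref{lem:calibration}(i). The total expected loss is therefore at most $68\mathrm e\,(nC^-/g+4\sqrt T)$, and $68\mathrm e<200$.
\end{proof}

\paragraph{Pairing cells.}
Many good cells yield a plan with spare cash. The next lemma adapts the rectangle construction of~\cite[Section~4]{MST26}. We average over all pairs, which avoids estimating any further quantity. Set
\[
L=\Bigl\lceil\frac{40}{\rho g}\Bigr\rceil,\qquad M=\Bigl\lceil\frac{8L}{\sqrt{g\eps}}\Bigr\rceil=\Theta\Bigl(\frac1{\rho g^{3/2}\eps^{1/2}}\Bigr).
\]
Take $M$ cells $I_1,\dots,I_M$, ordered from left to right, with disjoint interiors and a common length $w\le w_0$, each inside a cell of $\cA_0$. Call $i\le M-L$ \emph{short} if $d_i=I_{i+L}^+-I_i^-\le\sqrt{g\eps}$. Their \emph{pairing plan} draws a short $i$ uniformly, and sets
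\[
a_E=(I_i^+,I_{i+L}^-),\qquad a_L=(I_{i+L}^+,I_i^-).
\]
Let $\overline H$ be the average of $\frac12(H(I_i)+H(I_{i+L}))$ over the short indices.

\begin{lemma}\label{lem:pair}
At least $M/2$ indices are short, so each cell has weight at most $2/M$ in $\overline H$. If $\overline H\ge v-\xi$ with $v\ge g/2$ and $\xi\ge0$, the pairing plan satisfies $V_{2w}\ge v-2\xi-204\eps$.
\end{lemma}

\begin{proof}
Let $\omega_i=\Pr[I_i^-<s\le I_{i+L}^+]+\Pr[I_i^-\le b<I_{i+L}^+]$. A point lies in at most $L+1\le2L$ half-open spans of either kind, so $\sum_id_i\le2L$ and $\sum_i\omega_i\le4L$. Hence at most $M/4$ indices are not short. As $L\le M/8$, at least $M/2$ are short. Over these, the average of $d_i\omega_i$ is at most $\sqrt{g\eps}\cdot8L/M\le g\eps$.

Fix a short $i$. We have
\[
Z_t(a_E)+Z_t(a_L)-Z_t(I_i)-Z_t(I_{i+L})=\ind{I_i^+<s_t\le I_{i+L}^+,\ I_i^-\le b_t<I_{i+L}^-},
\]
and $b_t-s_t\ge-d_i$ on this event. So $G(a_E)+G(a_L)\ge G(I_i)+G(I_{i+L})-d_i\omega_i$. Averaging and using Lemma~\ref{lem:calibration}(iii) gives $V\ge\overline H-4\eps$.

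Next, $Z(a_E)\ge Z(a_L)-\omega_i$ and $Z(a_L)\ge\max\{H(I_i),H(I_{i+L})\}$. The early spread is $d_i-2w\ge(L-1)w$, and $\kappa(L-1)-2\ge4/g$. Therefore
\[
(1+\kappa)(d_i-2w)Z(a_E)-d_iZ(a_L)\ge\bigl(\kappa(d_i-2w)-2w\bigr)Z(a_L)-2d_i\omega_i\ge\frac{4w}gZ(a_L)-2d_i\omega_i.
\]
Averaging gives $C\ge4w\overline H/g-2g\eps\ge2w-4w\xi/g-2g\eps$. Since $w\le g^2/400$, the penalty in $V_{2w}$ is at most $\xi+200\eps$.
\end{proof}

\paragraph{Selecting a cell.}
The subroutine $\textsc{Halve}(\cA,n)$ proceeds in steps $k=0,1,\dots$. In step $k$, it probes each remaining cell $\lceil(3/2)^kn\rceil$ times afresh and keeps the empirically better half, rounded up. It returns the last remaining cell $\widehat I$.

\begin{lemma}\label{lem:halve}
Suppose that all cells of $\cA$ have length at most $g$, and let $\sigma^2=17g/n$. Then $\textsc{Halve}(\cA,n)$ uses $O(|\cA|n)$ probes, and $\max_{I\in\cA}H(I)-H(\widehat I)$ has $L^2$ norm at most $17\sigma$.
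\end{lemma}

\begin{proof}
Step $k$ has at most $2|\cA|2^{-k}$ cells, which bounds the number of probes. By Lemma~\ref{lem:calibration}(i), each of its estimation errors has $L^2$ norm at most $(2/3)^{k/2}\sigma$. If the best remaining cell is dropped, every kept cell has an estimate at least as large. So the maximum of $H$ falls by at most the absolute error of that cell plus twice the average absolute error of all remaining cells. Minkowski's inequality bounds the total by $3\sigma\sum_k(2/3)^{k/2}\le17\sigma$.
\end{proof}

\begin{algorithm}[H]
\caption{\textsc{Plan-Search}}\label{alg:search}
Set $\cA=\cA_0$, $w=w_0$, $u=g/2$, and $\delta=8g$. Set $\pi=\frac12\pi_{\mathrm{save}}+\frac12\textsc{Halve}(\cA_0,\lceil g/\eps^2\rceil)$.

While $\delta>\eps$, run the following \emph{stage}, with $h=\delta/20$ and $n=\lceil g\eps^{-3/2}\delta^{-1/2}\rceil$.
\begin{enumerate}[nosep,leftmargin=*]
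\item Probe each $I\in\cA$ afresh $n$ times, with mean $\widehat H(I)$. Let $\cS=\{I\in\cA:\widehat H(I)\ge u+2h\}$.
\item If $\cS$ contains $M$ cells of length $w$, let $\pi$ be their pairing plan and set $u\gets u+h$.
\item Otherwise, if $\cS\ne\emptyset$, obtain $\cA'$ from $\cS$ by bisecting its cells of length $w$. Let $\widehat I=\textsc{Halve}(\cA',n)$, and probe $\widehat I$ afresh $n$ times, with mean $\widetilde H$. If $\widetilde H\ge u+13h$, set
\[
\pi\gets\tfrac34\pi+\tfrac14\widehat I,\qquad u\gets u+3h,\qquad\cA\gets\cA',\qquad w\gets w/2.
\]
\item Set $\delta\gets19h$.
\end{enumerate}
Return $\pi$.
\end{algorithm}

\begin{lemma}\label{lem:search}
\textsc{Plan-Search} uses $O(Mg/\eps^2)$ probes, and its output satisfies $\E(G^\star-V_0(\pi))^+=O(\eps)$.
\end{lemma}

\begin{proof}
Every cell of $\cA$ has length $w$ or is a shorter cell of $\cA_0$. We have $M\ge320\max\{g^{-2},\eps^{-1/2}\}$. By Lemma~\ref{lem:calibration}(iv), $|\cA_0|\le800/g^2+6/\sqrt\eps\le3M$ and $|\cA'|\le2M+4/\sqrt\eps\le3M$. So a stage uses $O(Mn)$ probes. As $\delta$ decreases geometrically to $\eps$, the total is $O(Mg/\eps^2)$.

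For a stage, let $I^\star$ be a cell of $\cA$ containing $z^\star$, if there is one, chosen before the probes. Define
\begin{align*}
e_1&=|\widehat H(I^\star)-H(I^\star)|,& e_2&=\tfrac2M\textstyle\sum_{I\in\cA}|\widehat H(I)-H(I)|,\\
e_3&=\textstyle\max_{I\in\cA'}H(I)-H(\widehat I),& e_4&=|\widetilde H-H(\widehat I)|,
\end{align*}
where undefined quantities are $0$. Let $\xi=(\max_ie_i-h)^+$. By Lemmas~\ref{lem:calibration}(i) and~\ref{lem:halve}, each $e_i$ has second moment $O(g/n)$. Since $(y-h)^+\le y^2/(4h)$,
\[
\E\xi=O\bigl(g/(n\delta)\bigr)=O(\eps^{3/2}\delta^{-1/2}).
\]
Let $\Xi$ start at the shortfall $\max_{\cA_0}H-H(\widehat I)$ of the first call to \textsc{Halve}, and increase by $2\xi$ in each stage. By Lemma~\ref{lem:halve} and a geometric sum, its final value has expectation $O(\eps)$.

We show that the following hold before and after every stage:
\begin{enumerate}[label=(\alph*),nosep]
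\item $V_{2w}(\pi)\ge u-204\eps-\Xi$;
\item $G^\star\le u+\delta+\Xi$;
\item $z^\star$ lies in a cell of $\cA$, or $G^\star\le u+\Xi$.
\end{enumerate}
Initially, \eqref{eq:single} gives $C(\pi)\ge g^2/8-\frac32w_0\ge2w_0$ and $V(\pi)\ge\frac12(G^\star-\Xi-3\eps)$. With $g\le G^\star\le8g$, all three claims follow. Now consider a stage, and let $u$, $w$, and $\Xi$ denote the values at its start. If $I^\star$ exists but is not in $\cS$, then
\begin{equation}\label{eq:dropped}
G^\star\le H(I^\star)\le u+2h+e_1\le u+3h+\xi.
\end{equation}

\smallskip\noindent\textbf{Case 1: step 2 changes the plan.}
Here $\overline H\ge u+2h-e_2\ge u+h-\xi$, and $u\ge g/2$ always. So Lemma~\ref{lem:pair} gives (a). The sum $u+\delta$ and the set $\cA$ are unchanged while $u$ grows, so (b) and (c) persist.

\smallskip\noindent\textbf{Case 2: step 3 changes the plan.}
Here $H(\widehat I)\ge u+12h-\xi$ and $|\widehat I|\le w/2$. Since $\frac34\cdot2w-\frac14\cdot\frac32w\ge w$, concavity and \eqref{eq:single} give
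\[
V_w\bigl(\tfrac34\pi+\tfrac14\widehat I\bigr)\ge\tfrac34V_{2w}(\pi)+\tfrac14V_{-3w/2}(\widehat I)\ge u+3h-204\eps-\Xi-\xi.
\]
This is (a) for the new width $w/2$. The sum $u+\delta$ grows, so (b) persists. Claim (c) follows from \eqref{eq:dropped} if $I^\star$ is dropped, and it persists otherwise.

\smallskip\noindent\textbf{Case 3: the plan is unchanged.}
Only (b) needs proof, that is, $G^\star\le u+19h+\Xi+2\xi$. If $I^\star$ does not exist, use (c). If $I^\star\notin\cS$, use \eqref{eq:dropped}. Otherwise a cell of $\cA'$ contains $z^\star$, so $G^\star\le\widetilde H+e_3+e_4\le u+15h+2\xi$.

\smallskip
At the end $\delta\le\eps$. Then (a) and (b) give $V_0(\pi)\ge V_{2w}(\pi)\ge G^\star-205\eps-2\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cor-upper}]
The algorithm calibrates and then runs \textsc{Plan-Search}. If $T'\ge T/2$ rounds remain, it executes $\pi$ on $2\lfloor T'/2\rfloor$ of them. It posts $(0,0)$ in all other rounds. The subsidies of calibration are prepaid, and execution posts only affordable pairs. So the account is never negative, whether or not $\mathcal E$ occurs.

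A round has regret at most $2$, so the complement of $\mathcal E$ costs $O(1)$. Steps 1 and 3 of calibration cost $O(\eps T)$ by \eqref{eq:target}. On $\mathcal E$ with $g<2\eps$, the remaining rounds cost at most $16\eps T$.

On $\mathcal E$ with $g\ge2\eps$, let $N$ be the total length of calibration and search. Lemmas~\ref{lem:calibration} and~\ref{lem:search} show that $gN$ contributes
\[
O(\eps^{-2}\log T)+O\Bigl(\frac1{\rho\,\eps^{5/2}}\Bigr)=O(\eps T)
\]
in expectation, because $Mg^2/\eps^2=O(\sqrt g/(\rho\eps^{5/2}))$. Each saving round and each probe has expected regret at most $G^\star\le8g$. If $N>T/2$, the remaining rounds cost at most $8gT\le16gN$. Otherwise, by Lemma~\ref{lem:execute}, they cost at most $T(G^\star-V_0(\pi))^++O(\sqrt T)$. This has expectation $O(\eps T)$ by Lemma~\ref{lem:search}.
\end{proof}

\section{Hardness of Learning}

Both lower bounds come from one family of instances. They hold even if the algorithm observes the two bits $\ind{s_t\le p_t}$ and $\ind{q_t\le b_t}$, and only has to satisfy $\E\,\Pi_{T+1}\ge0$. The chains and the four-point perturbation follow~\cite{CJLZ26}. Points with negative gains-from-trade were introduced in~\cite{BCCF24}. Their calibration to the interest rate, and the scaling of an instance over time, follow~\cite{MST26}.

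\paragraph{Parameters.}
Fix an integer $1\le n\le T$, a number $\rho\in[0,1]$, and scales $a_1,\dots,a_n\in[\frac13,1]$. We either \emph{ignore the budget}, setting $c_t=0$ and $\widehat B=0$, or \emph{use the budget}, setting $c_t=(1+r)^{-t}$ and $\widehat B=B$. Let
\[
\eps=\min\{n^{-1/4},\ (\rho n)^{-2/7},\ (15000\widehat B)^{-1/3}\}.
\]
We assume that $0\le a_t-c_t\le\rho$ for all $t\le n$, and that $\eps\ge n^{-1/3}$. Set $\delta=10^{-5}\eps$ and $K=\lceil2\eps^3n\rceil\le3\eps^3n$. Then
\begin{equation}\label{eq:params}
K\ge\max\{2,\delta^3n\},\qquad K\delta\le10^{-3},\qquad\delta\rho^2K^2\le10^{-4},\qquad K\widehat B\le n/5000.
\end{equation}
Let $J=\lceil1/(300\rho)\rceil$, or $J=1$ if $\rho=0$. For $0\le i\le K$, let $z_i=\frac7{16}+\frac i{8K}$ and $\beta_i=4z_i-\frac32\in[\frac14,\frac34]$.

\paragraph{Instances.}
In instance $0$, the valuations of round $t\le n$ are drawn independently from the following law.
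\[
\begin{array}{l|l}
\text{point }(s,b)&\text{mass}\\\hline
(z_i,\ z_i+\frac38),\quad 0\le i\le K&a_t\delta\\[2pt]
(0,z_i)\text{ and }(\frac14,z_i),\quad 0\le i\le K&(1-\beta_i)a_t\delta\ \text{ and }\ \beta_ia_t\delta\\[2pt]
(z_{i+J},z_i),\quad 0\le i\le K-J&3\delta\rho K/J\\[2pt]
(z_0,z_K)&\frac38-(K+2)a_t\delta\\[2pt]
(0,1)\text{ and }(0,0)&\frac18\text{ each}\\[2pt]
(1,0)&\text{the rest}
\end{array}
\]
The third row has total mass at most $900\delta\rho^2K^2\le0.09$, so $(z_0,z_K)$ and $(1,0)$ each have mass at least $\frac18$. In the second row, the two points at each height have total mass $a_t\delta$ and mean surplus $\frac38$, as does each point of the first row.

For $1\le k\le K$, instance $k$ adds mass $\delta/12$ to each of $(0,z_k)$ and $(\frac14,z_{k-1})$, and removes it from each of $(0,z_{k-1})$ and $(\frac14,z_k)$. In every instance, the rounds after $n$ have valuations $(1,0)$, where no pair has positive gains-from-trade or profit.

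A pair is \emph{good} if $p\ge z_0$ and $q\le z_K$, and \emph{bad} otherwise. It is \emph{in row $k$} if $z_{k-1}<q\le z_k$; row $0$ is empty. Write $\E^k$ for expectation in instance $k$, and set
\[
g_t=\tfrac{11}{64}+\tfrac14(K+2)a_t\delta,\qquad\lambda_t=6K\delta c_t.
\]

\begin{lemma}\label{lem:lagrange}
In round $t\le n$ of instance $k$, the price $z_k$ gains $g_t+\frac\delta{48}\ind{k\ge1}$ in expectation. Every pair $(p,q)$ satisfies
\[
\E^k[\GFT_t(p,q)+\lambda_t\PRO_t(p,q)]\le g_t+\frac\delta{800}+\frac\delta{48}\ind{(p,q)\text{ is in row }k}-\frac1{32}\ind{(p,q)\text{ is bad}}.
\]
\end{lemma}

\begin{proof}
Consider a grid pair $(z_i,z_j)$ in instance $0$, and let $d=i-j$. Counting the traded points gives
\begin{align*}
\E^0Z_t&=\tfrac12+a_t\delta d+\tfrac{3\delta\rho K}J(d-J+1)^+,\\
\E^0\GFT_t&=g_t+\tfrac38a_t\delta d-\tfrac38\delta\rho(d-J+1)^+.
\end{align*}
The trade probability is at least $\frac12$ for $d>0$ and at most $\frac12$ for $d<0$. So the expected profit is at most $-d/(16K)$. Hence
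\[
\E^0[\GFT_t+\lambda_t\PRO_t]\le g_t+\tfrac38\delta\bigl((a_t-c_t)d-\rho(d-J+1)^+\bigr)\le g_t+\tfrac38\delta\rho(J-1)\le g_t+\tfrac\delta{800}.
\]
For a general good pair, round $p$ down and $q$ up to the grid. This does not reduce $q-p$, and it keeps all trades except possibly those at $(0,0)$ and $(1,0)$. Trades at these two points have nonpositive gains-from-trade and profit, so the same bound holds. For a good pair, the perturbation of instance $k$ leaves the trade probability unchanged. It raises the gains-from-trade by $\frac14\cdot\frac\delta{12}$ in row $k$ and leaves them unchanged elsewhere. This proves the bound for good pairs, and the claim about $z_k$.

A bad pair misses $(z_0,z_K)$, so it gains at most $\frac18+2(K+1)\delta$. Since $\lambda_t\le6K\delta$, the left side is at most $\frac18+9K\delta\le\frac9{64}\le g_t-\frac1{32}$.
\end{proof}

\begin{lemma}\label{lem:lower}
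If an algorithm satisfies $\E^k\Pi_{T+1}\ge0$ for all $k$, then in some instance $k$ its expected regret against the price $z_k$ is at least $\delta n/400=\Omega(\eps n)$.
\end{lemma}

\begin{proof}
We have $(1+r)^{-T}\Pi_{T+1}=B+\sum_t(1+r)^{-t}\PRO_t$, and the rounds after $n$ earn no profit. With either choice of $c_t$, it follows that
\[
\E^k\sum_{t\le n}\lambda_t\PRO_t(p_t,q_t)\ge-6K\delta\widehat B\ge-\delta n/800.
\]
Among the first $n$ rounds, let $N$ count the bad pairs, $M_k$ the pairs in row $k$, and $N_k$ the pairs in row $k$ with $p<\frac14$. Then $\sum_kM_k\le n$ and $\sum_kN_k\le N$. By Lemma~\ref{lem:lagrange}, the regrets $R_k$ against $z_k$ satisfy
\begin{equation}\label{eq:regrets}
R_0\ge\frac{\E^0N}{32}-\frac{\delta n}{400},\qquad R_k\ge\frac\delta{48}(n-\E^kM_k)-\frac{\delta n}{400}\quad(k\ge1).
\end{equation}
If $\E^0N\ge\delta n/6$, then $R_0\ge\delta n/192-\delta n/400\ge\delta n/400$. So assume that $\E^0N<\delta n/6$.

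The perturbation of instance $k$ preserves both marginals. It changes the law of the two bits only in the rounds counted by $N_k$. In such a round, each of the four outcomes has probability at least $\frac18$ in both instances, because of the points $(0,1)$, $(0,0)$, $(z_0,z_K)$, and $(1,0)$. Each probability changes by $\delta/12$. The relative entropy of the round is at most its $\chi^2$-divergence, which is at most $\frac29\delta^2$. The chain rule and Pinsker's inequality give $\E^kM_k\le\E^0M_k+\frac{n\delta}3\sqrt{\E^0N_k}$. By the Cauchy--Schwarz inequality and \eqref{eq:params},
\[
\frac1K\sum_{k=1}^K\E^kM_k\le\frac nK+\frac{n\delta}3\sqrt{\frac{\delta n}{6K}}\le\frac{3n}4.
\]
By \eqref{eq:regrets}, some $k\ge1$ has $R_k\ge\delta n/192-\delta n/400\ge\delta n/400$.
\end{proof}

First take $n=T$, $a_t=1$, and $\rho=1$, and ignore the budget. The instances are then i.i.d.\ and $\eps=T^{-2/7}$. This recovers the bound of~\cite{BCCF24}: in both models, and for all $r$ and $B$,
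\begin{equation}\label{eq:floor}
\text{the minimax regret is }\Omega(T^{5/7}).
\end{equation}
For the adversarial model, here and below, we use that the best price in hindsight does at least as well as $z_k$. Some realization of the valuations then has at least the expected regret. Note that if $\eps<n^{-1/3}$, then $\eps n\le T^{2/3}$, so \eqref{eq:floor} already gives the bound $\Omega(\eps n)$. We may therefore disregard the assumption $\eps\ge n^{-1/3}$ from now on.

\subsection{Adversarial Valuations}

\begin{theorem}[Adversarial lower bound]\label{thm:adv-lower}
For all $T\ge1$ and $r,B\ge0$, with $\tau=\min\{T,1/r\}$,
\[
\Radv(T,r,B)=\Omega\bigl(T^{5/7}+\min\{\tau^{3/4},\ \tau B^{-1/3}\}\bigr).
\]
\end{theorem}

\begin{proof}
If $\tau<1$, then \eqref{eq:floor} suffices. Otherwise take $n=\lfloor\tau\rfloor\ge\tau/2$ and $\rho=0$, use the budget, and set $a_t=c_t=(1+r)^{-t}$. Then $a_t\ge\mathrm e^{-rn}\ge\frac13$. Lemma~\ref{lem:lower} gives regret $\Omega(\min\{n^{3/4},nB^{-1/3}\})$, which we combine with \eqref{eq:floor}.
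\end{proof}

\subsection{Correlated i.i.d.\ Valuations}

\begin{theorem}[Correlated i.i.d.\ lower bound]\label{thm:cor-lower}
For all $T\ge1$ and $r,B\ge0$,
\[
\Rcor(T,r,B)=\Omega\bigl(T^{5/7}+\min\{T^{3/4},\ TB^{-1/3},\ T^{3/7}r^{-2/7}\}\bigr).
\]
\end{theorem}

\begin{proof}
Take $n=T$, $a_t=1$, and $\rho=\min\{1,rT\}$, and use the budget. The instances are i.i.d., and $0\le1-(1+r)^{-t}\le\rho$. Lemma~\ref{lem:lower} gives regret $\Omega(\min\{T^{3/4},TB^{-1/3},T^{5/7}\rho^{-2/7}\})$. Since $T^{5/7}\rho^{-2/7}\ge T^{3/7}r^{-2/7}$, combining this with \eqref{eq:floor} proves the theorem.
\end{proof}

\begin{thebibliography}{CCCFL24}\small
\bibitem[AB09]{AB09} J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. \emph{COLT}, 2009.
\bibitem[AFF22]{AFF22} Y. Azar, A. Fiat, and F. Fusco. An $\alpha$-regret analysis of adversarial bilateral trade. \emph{NeurIPS}, 2022.
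\bibitem[BCCF24]{BCCF24} M. Bernasconi, M. Castiglioni, A. Celli, and F. Fusco. No-regret learning in bilateral trade via global budget balance. \emph{STOC}, 2024. arXiv:2310.12370.
\bibitem[CCCFL24]{CCCFL24} N. Cesa-Bianchi, T. Cesari, R. Colomboni, F. Fusco, and S. Leonardi. Bilateral trade: A regret minimization perspective. \emph{Mathematics of Operations Research}, 49(1):171--203, 2024.
\bibitem[CJLZ26]{CJLZ26} H. Chen, Y. Jin, P. Lu, and C. Zhang. Tight regret bounds for fixed-price bilateral trade. \emph{ICALP}, 2026. arXiv:2504.04349.
\bibitem[CLM26]{CLM26} M. Castiglioni, A. Lunghi, and A. Marchesi. Optimal regret for profit maximization in bilateral trade. arXiv:2611.09558, 2026.
\bibitem[EMM06]{EMM06} E. Even-Dar, S. Mannor, and Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{Journal of Machine Learning Research}, 7:1079--1105, 2006.
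\bibitem[Fre75]{Fre75} D. A. Freedman. On tail probabilities for martingales. \emph{Annals of Probability}, 3(1):100--118, 1975.
\bibitem[GCGM13]{GCGM13} E. Gofer, N. Cesa-Bianchi, C. Gentile, and Y. Mansour. Regret minimization for branching experts. \emph{COLT}, PMLR 30:618--638, 2013.
\bibitem[Jin26]{Jin26} Y. Jin. Tight regret bounds for bilateral trade under semi feedback. arXiv:2601.16412, 2026.
\bibitem[LCM25]{LCM25} A. Lunghi, M. Castiglioni, and A. Marchesi. Better regret rates in bilateral trade via sublinear budget violation. arXiv:2507.11419, 2025.
\bibitem[LPCM26]{LPCM26} A. Lunghi, M. Piccinato, M. Castiglioni, and A. Marchesi. A stronger benchmark for online bilateral trade: From fixed prices to distributions. arXiv:2602.05681, 2026.
\bibitem[MS83]{MS83} R. B. Myerson and M. A. Satterthwaite. Efficient mechanisms for bilateral trading. \emph{Journal of Economic Theory}, 29(2):265--281, 1983.
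\bibitem[MST26]{MST26} M. Ma, H. Song, and Y. Tong. Optimal online learning in bilateral trade through interest. arXiv:2611.01999, 2026.
\bibitem[ZS21]{ZS21} J. Zimmert and Y. Seldin. Tsallis-INF: An optimal algorithm for stochastic and adversarial bandits. \emph{Journal of Machine Learning Research}, 22(28):1--49, 2021.
\end{thebibliography}

\end{document}
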